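\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sigmaP}{\sigma\eqref{eq:p}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Stability of periodic sine-Gordon waves: an elementary proof]
{An elementary proof of the stability theorem for periodic sine-Gordon traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Jones, Marangell, Miller, and Plaza states that a periodic
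traveling wave of the sine-Gordon equation is spectrally stable exactly when it
is both subluminal and rotational. We give a short, self-contained proof. One
integration by parts, applied to three explicit quadratic forms, takes the place
of the spectral theory of Hill's equation, the elliptic functions, and the
asymptotic analysis used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sine-Gordon equation
\begin{equation}\label{eq:sg}
u_{tt}-u_{xx}+\sin u=0
\end{equation}
for a real function $u$ of $x\in\R$ and $t\ge0$; its uses in physics are
surveyed in \cite{BEMS}. Fix a real speed $c\neq\pm1$ and put $z=x-ct$. A
traveling wave $u=f(z)$ solves \eqref{eq:sg} when
\begin{equation}\label{eq:pendulum}
(c^2-1)f_{zz}+\sin f=0,
\end{equation}
and its energy
\begin{equation}\label{eq:energy}
E:=\tfrac12(c^2-1)f_z^2+1-\cos f
\end{equation}
is then constant. Equilibria and separatrices aside, the solutions of
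\eqref{eq:pendulum} are periodic modulo $2\pi$. These \emph{periodic traveling
waves} fall into four classes.

\begin{definition}[Types of waves]
A periodic traveling wave is \emph{subluminal} if $c^2<1$ and
\emph{superluminal} if $c^2>1$. It is \emph{librational} if $0<E<2$. It is
\emph{rotational} in the remaining cases, which are $E<0$ with $c^2<1$, and $E>2$
with $c^2>1$.
\end{definition}

Inserting $u=f(z)+e^{\lambda t}p(z)$ in \eqref{eq:sg} and keeping the terms
linear in $p$ gives
\begin{equation}\label{eq:p}\tag{$\mathbf{P}$}
(c^2-1)p_{zz}-2c\lambda p_z+(\lambda^2+\cos f)\,p=0 .
\end{equation}

\begin{definition}[Spectral stability]
The \emph{spectrum} $\sigmaP$ is the set of $\lambda\in\C$ for which
\eqref{eq:p} has a nonzero solution bounded on $\R$. The wave is
\emph{unstable} if some $\lambda\in\sigmaP$ has $\Re\lambda>0$, and
\emph{stable} otherwise.
\end{definition}

Our purpose is to reprove the main result of \cite{JMMP1}.

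\begin{theorem}[Jones, Marangell, Miller, and Plaza]\label{th:main}
The spectrum of a subluminal rotational wave lies on the imaginary axis, so
every such wave is stable. Every librational wave, and every superluminal
rotational wave, is unstable.
\end{theorem}

The classification goes back to Scott \cite{Sco}, who converted \eqref{eq:p}
into Hill's equation by an exponential substitution but overlooked that the
substitution changes which solutions are bounded. The first correct proof is
that of \cite{JMMP1}. It obtains instability from the Intermediate Value
Theorem, along a path that starts in a spectral gap of Hill's equation. The gap
is found by means of oscillation theory, a formula for the slope of Hill's
discriminant, the monotonicity of the period in $E$, and the one-gap theorem for
Lam\'e's equation. The proof also calls on large-$\lambda$ asymptotics of the
Floquet multipliers and, for stability, on eigenfunction expansions. This
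approach was carried over to Klein-Gordon equations in \cite{JMMP2}; see also
\cite{MM}. A different proof, which describes the whole spectrum, was given by
Deconinck, McGill, and Segal \cite{DMS} using the Lax pair, squared
eigenfunctions, and Weierstrass functions.

We keep Scott's substitution, and we keep from \cite{JMMP1} the idea of applying
the Intermediate Value Theorem between an imaginary and a real point. The other
ingredients just listed are not needed. Our main observation is that a product
of two Wronskians is monotone along solutions of Hill's equation, which exhibits
the gap directly. A second monotone quantity proves stability, and a companion
estimate replaces the asymptotics. We assume nothing beyond linear algebra and
the existence, uniqueness, and continuous dependence of solutions of linear
differential equations.

In \S\ref{sec:problem} we express $\sigmaP$ through one growth exponent and
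record the identity used to estimate it. The estimates are made in
\S\ref{sec:properties}, and Theorem~\ref{th:main} is deduced from them in
\S\ref{sec:stability}. An asterisk denotes complex conjugation.

\section{The Spectral Problem}\label{sec:problem}

\subsection{Removing the speed}
Put $\kappa:=|c^2-1|^{1/2}$ and $\varepsilon:=\sgn(c^2-1)$, and write
$z=\kappa s$ and $\lambda=\kappa m$. Primes will denote $d/ds$. Define $g(s)$
and $k>0$ by
\[
g:=f,\quad k^2:=\tfrac12E\quad\text{if }c^2>1;\qquad\quad
g:=f-\pi,\quad k^2:=1-\tfrac12E\quad\text{if }c^2<1 .
\]
Then $\cos f=\varepsilon\cos g$ and $\sin f=\varepsilon\sin g$, so
\eqref{eq:pendulum} and \eqref{eq:energy} become
\begin{equation}\label{eq:g}
g''=-\sin g,\qquad \tfrac14(g')^2+\sin^2(g/2)=k^2 .
\end{equation}
Whatever the speed, librational waves have $k<1$ and rotational waves have
$k>1$. Let $T$ be twice the period of $g$ modulo $2\pi$, so that
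$g(s+T)-g(s)\in4\pi\Z$.

Equation \eqref{eq:p} now reads
$p''-2\varepsilon cm\,p'+\big((c^2-1)m^2+\cos g\big)p=0$. Scott's substitution
$p=e^{\varepsilon cms}q$ turns it into Hill's equation
\begin{equation}\label{eq:q}\tag{$\mathbf{Q}$}
Lq:=q''+(\cos g)\,q=m^2q ,
\end{equation}
in which $c$ no longer appears.

\subsection{The growth exponent}
Translation by $T$ acts on the two-dimensional solution space of \eqref{eq:q}.
In terms of initial data at $s=0$ it is given by a matrix that depends
continuously on $m^2$ and has determinant $1$, since Wronskians of solutions are
constant. Call its eigenvalues $\eta$ and $\eta^{-1}$, with $|\eta|\ge1$, and set
\[
\ell(m):=T^{-1}\log|\eta|\ge0 .
\]
The function $\ell$ is even. It is continuous on $\C$ because the spectral
radius of a matrix depends continuously on the entries.

\begin{proposition}\label{prop:criterion}
The number $\lambda=\kappa m$ lies in $\sigmaP$ if and only if
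$\ell(m)=|c\Re m|$.
\end{proposition}

\begin{proof}
On the solution space of \eqref{eq:p}, translation of $s$ by $T$ has the
eigenvalues $e^{\varepsilon cmT}\eta^{\pm1}$. An eigenvector is bounded on $\R$
exactly when its eigenvalue has modulus $1$. The bounded solutions form an
invariant subspace, which contains an eigenvector unless it is zero. Hence
$\lambda\in\sigmaP$ exactly when $\varepsilon c\Re m\pm\ell(m)=0$ for one of the
two signs.
\end{proof}

From now on, once $m$ is given, $q$ denotes a nonzero solution of \eqref{eq:q}
with $q(s+T)=\eta\,q(s)$, and we write
\[
\av{F}:=\int_0^T e^{-2\ell(m)s}F(s)\,ds .
\]
Suppose that $F$ is a sum of terms $\Re(A^*B)$, where $A$ and $B$ are linear
combinations of $q$ and $q'$ with smooth $T$-periodic coefficients. Then
$F(s+T)=|\eta|^2F(s)$, so $e^{-2\ell(m)s}F(s)$ is $T$-periodic. Its derivative
integrates to zero over a period, that is,
\begin{equation}\label{eq:key}
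\av{F'}=2\ell(m)\av{F}.
\end{equation}

\section{Basic Properties of the Growth Exponent}\label{sec:properties}

\subsection{Three periodic solutions}
The functions
\[
S:=\sin(g/2),\qquad C:=\cos(g/2),\qquad D:=g'/2
\]
are real and $T$-periodic. By \eqref{eq:g} they satisfy
\begin{equation}\label{eq:SCD}
S'=CD,\quad C'=-SD,\quad D'=-SC,\qquad S^2+C^2=1,\quad S^2+D^2=k^2 .
\end{equation}
In particular, $C$ has no zeros if $k<1$, and $|D|>|C|$ everywhere if $k>1$.
Differentiating again gives $S''=-(D^2+C^2)S$, $C''=(S^2-D^2)C$, and
$D''=(S^2-C^2)D$. Since $\cos g=C^2-S^2$, it follows that
\begin{equation}\label{eq:eigen}
LS=-k^2S,\qquad LC=(1-k^2)C,\qquad LD=0 .
\end{equation}
From \eqref{eq:SCD} we also read off
\begin{equation}\label{eq:wronskians}
S'C-SC'=D,\qquad S'D-SD'=k^2C .
\end{equation}

\subsection{The exponent at an imaginary point}
We evaluate $\ell$ with $m^2$ halfway between two of the eigenvalues in
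\eqref{eq:eigen}.

\begin{lemma}\label{lem:gap}
For every periodic traveling wave there is a $\beta>0$ with $\ell(i\beta)>0$.
\end{lemma}

\begin{proof}
Choose
\[
\psi:=C,\quad\delta:=\tfrac12\quad\text{if }k>1;\qquad\quad
\psi:=D,\quad\delta:=\tfrac12k^2\quad\text{if }k<1 .
\]
Let $\beta:=(k^2-\delta)^{1/2}>0$ and $m:=i\beta$. In both cases
\eqref{eq:eigen} gives $LS=(m^2-\delta)S$ and $L\psi=(m^2+\delta)\psi$, and
\eqref{eq:wronskians} shows that $W:=S'\psi-S\psi'$ has no zeros. The Wronskians
$A:=Sq'-S'q$ and $B:=\psi q'-\psi'q$ satisfy
\[
A'=S\,Lq-q\,LS=\delta Sq,\qquad B'=\psi\,Lq-q\,L\psi=-\delta\psi q,\qquad
SB-\psi A=Wq .
\]
For $F:=\Re(A^*B)$ we therefore have
\[
F'=\delta\Re\big(q^*(SB-\psi A)\big)=\delta\,W|q|^2 .
\]
By \eqref{eq:key}, $2\ell(m)\av{F}=\delta\av{W|q|^2}\neq0$, and so
$\ell(m)\ne0$.
\end{proof}

\subsection{The exponent in the right half-plane}

\begin{lemma}\label{lem:bounds}
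For a librational wave, $\ell(\sqrt{1-k^2}\,)=0$. For a rotational wave,
\begin{equation}\label{eq:bounds}
\Re m\le\ell(m)\le\Re m+1\qquad\text{whenever }\Re m>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $k<1$, then $C$ is a nonzero $T$-periodic solution of \eqref{eq:q} for
$m=\sqrt{1-k^2}$. Hence $\eta=1$, which is the first assertion.

If $k>1$, set $b:=D'/D=-SC/D$. This function is smooth and $T$-periodic, with
$|b|\le1$, and $LD=0$ says that $b'+b^2=-\cos g$. Put $r:=(q'-bq)/m$. By
\eqref{eq:q}, $mr'=(m^2+b^2)q-bq'=m^2q-mbr$, so
\[
q'=bq+mr,\qquad r'=mq-br .
\]
The quantities $J:=\Re(q^*r)$ and $N:=|q|^2+|r|^2$ thus satisfy $2J\le N$ and
\[
J'=(\Re m)N,\qquad
N'=4(\Re m)J+2b\,(|q|^2-|r|^2)\le2(\Re m+1)N .
\]
Applying \eqref{eq:key} to $J$ and to $N$, we find
\[
(\Re m)\av{N}=2\ell(m)\av{J}\le\ell(m)\av{N}
=\tfrac12\av{N'}\le(\Re m+1)\av{N}.
\]
Division by $\av{N}>0$ gives \eqref{eq:bounds}.
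\end{proof}

\begin{remark}
The devices in this section have classical sources, although no result from them
has been used. Up to scaling and translation, $S$, $C$, and $D$ are the three
Jacobi elliptic functions, and \eqref{eq:eigen} lists the Lam\'e polynomials of
degree one \cite[\S29.12]{DLMF}. The passage from $q$ to $r$ is a Darboux
transformation \cite{Crum}; the stability proof in \cite{JMMP1} likewise rests
on the fact that $f_z$ has no zeros. Detecting exponential growth by an
indefinite quadratic form with a monotone value is Lyapunov's method, for which
see \cite{Cop}.
\end{remark}

\section{Stability and Instability of the Waves}\label{sec:stability}

The two lemmas of this section together prove Theorem~\ref{th:main}.

\subsection{Stability}

\begin{lemma}[Subluminal rotational waves]
If $k>1$ and $|c|<1$, then $\sigmaP\subset i\R$.
\end{lemma}

\begin{proof}
Let $\Re m\neq0$. As $\ell$ is even, \eqref{eq:bounds} gives
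$\ell(m)\ge|\Re m|>|c\Re m|$. By Proposition~\ref{prop:criterion},
$\kappa m\notin\sigmaP$.
\end{proof}

\subsection{Instability}

\begin{lemma}[Librational waves and superluminal rotational waves]
If $k<1$, or if $k>1$ and $|c|>1$, then $\sigmaP$ contains a point with positive
real part.
\end{lemma}

\begin{proof}
The function $h(m):=\ell(m)-|c|\Re m$ is continuous, and $h(i\beta)>0$ by
Lemma~\ref{lem:gap}. Let $\alpha:=\sqrt{1-k^2}$ if $k<1$, and
$\alpha:=1/(|c|-1)$ if $k>1$. In either case $\alpha>0$, and
Lemma~\ref{lem:bounds} gives $h(\alpha)\le0$. By the Intermediate Value Theorem,
$h$ vanishes at $m_*=(1-\theta)i\beta+\theta\alpha$ for some $\theta\in(0,1]$.
Then $\Re m_*=\theta\alpha>0$, and $\kappa m_*\in\sigmaP$ by
Proposition~\ref{prop:criterion}.
\end{proof}

\end{document}
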